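# A short proof that a non-orientable Lagrangian has a cyclic unital Fukaya algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedar and Solomon associated a cyclic unital curved $A_\infty$ algebra to a relatively Pin Lagrangian that need not be orientable. Their proof occupies two papers and rests on a calculus of "orientors". We give a short proof under the same hypotheses, including the version for families. Coherent orientations come from splitting a group extension of $\mathbb Z$. The operations are given by a formula with no degree-dependent signs, and the $A_\infty$ relations and cyclic symmetry follow from one commutation rule.

## 1. Introduction

### 1.1 Setting

Let $(X,\omega)$ be a symplectic manifold of dimension $2n$ with a tame almost complex structure $J$. Let $L\subset X$ be a closed connected Lagrangian with a relative $Pin^+$ or $Pin^-$ structure. We write $Pin$ for the chosen group. Let $\Pi$ be a quotient of $H_2(X,L;\mathbb Z)$ to which $\omega$ and the Maslov index $\mu$ descend.

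Fix a field $\mathbb F\supset\mathbb R$. Let $\tilde\Lambda$ be the Novikov ring of sums $\sum c_iT^{\beta_i}$ with $c_i\in\mathbb F$, $\beta_i\in\Pi$ and $0\le\omega(\beta_i)\to\infty$, where $|T^\beta|=0$. Put $S=\tilde\Lambda[[t_0,\dots,t_N]]$, with graded-commuting variables $t_i$. The valuation $\nu$ is given by $\nu(T^\beta)=\omega(\beta)$ and $\nu(t_i)=1$. Tensor products are completed.

Let $\mathcal L$ be the orientation local system of $L$, in degree $-1$, and let $\mathcal R=\bigoplus_{j\in\mathbb Z}\mathcal L^{\otimes j}$. We identify a local orientation of $L$ with a generator $x$ of $\mathcal L^{-1}$. Locally $\mathcal R=\mathbb F[x^{\pm1}]$ with $|x|=1$, and reversing the orientation acts by the automorphism $\sigma:x\mapsto-x$. Set
$$C=A^*(L;\mathcal R)\otimes S,\qquad R=\mathbb F[x^{\pm2}]\otimes S.$$
Let $\int_{\rm odd}:C\to R$ be the left $R$-linear map that integrates $\mathcal L$-valued forms and kills even powers of $x$. Define
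$$\langle\xi,\eta\rangle=(-1)^{|\eta|}\int_{\rm odd}\xi\eta .$$

We also allow $(X,L,J)$ to be a family over a manifold with corners $\Omega$, as in [KS1, §3.2], with projection $\pi:L\to\Omega$. Then $TX$ and $TL$ denote vertical tangent bundles, stable maps lie in fibres, $\int_{\rm odd}$ is fibre integration, and $R$ acquires the factor $A^*(\Omega)$. The proof is the same, and the reader may take $\Omega$ to be a point.

For $k,l\ge0$, let $\mathcal M=\mathcal M_{k+1,l}(\beta)$ be the moduli space of stable disks of class $\beta$, with cyclically ordered boundary points $z_0,\dots,z_k$ and interior points $w_1,\dots,w_l$. Its evaluation maps are $ev_j$ and $evi_j$. We make the standing assumption of [KS1, ST1]:

**(H)** The spaces $\mathcal M$ are regular, they are smooth orbifolds with corners, and $ev_0$ is a proper submersion.

As in those papers, sums over $\beta$ converge by Gromov compactness.

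### 1.2 The theorem

Fix a closed form $\gamma\in A^*(X)\otimes\mathbb F[t_0,\dots,t_N]$ with $|\gamma|=2$ and $\nu(\gamma)>0$. Write $\|\alpha\|=|\alpha|+1$ and $\varepsilon_i=\|\alpha_1\|+\dots+\|\alpha_{i-1}\|$. For collections of multilinear maps $\mathfrak p,\mathfrak q$, put
$$(\mathfrak p\circ\mathfrak q)(\alpha_1,\dots,\alpha_k)=\sum_{1\le i\le j+1\le k+1}(-1)^{\varepsilon_i}\,\mathfrak p(\alpha_1,\dots,\alpha_{i-1},\mathfrak q(\alpha_i,\dots,\alpha_j),\alpha_{j+1},\dots,\alpha_k).$$

**Theorem** (Kedar–Solomon [KS1, Theorems 1 and 4]). *The operations $\mathfrak m_k:C^{\otimes k}\to C$ of degree $2-k$ defined in (7) below, the pairing $\langle\,,\rangle$ of degree $1-n$, and the constant function $1$ form a cyclic unital $A_\infty$ structure of dimension $n-1$. That is, for $c\in R$:*

- (a) $\mathfrak m_k(\alpha_1,\dots,c\alpha_i,\dots,\alpha_k)=(-1)^{|c|(1+\varepsilon_i)}c\,\mathfrak m_k(\alpha_1,\dots,\alpha_k)+\delta_{1k}\,dc\,\alpha_1$.
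- (b) $c\langle\xi,\eta\rangle=\langle c\xi,\eta\rangle=(-1)^{|c|\|\xi\|}\langle\xi,c\eta\rangle$.
- (c) $\mathfrak m\circ\mathfrak m=0$.
- (d) $\nu(\mathfrak m_k(\alpha_1,\dots,\alpha_k))\ge\sum\nu(\alpha_j)$, and $\nu(\mathfrak m_0)>0$.
- (e) $\nu(\langle\xi,\eta\rangle)\ge\nu(\xi)+\nu(\eta)$.
- (f) $\langle\eta,\xi\rangle=-(-1)^{\|\xi\|\|\eta\|}\langle\xi,\eta\rangle$.
- (g) $\langle\mathfrak m_k(\alpha_1,\dots,\alpha_k),\alpha_0\rangle=(-1)^{\|\alpha_0\|\varepsilon_{k+1}}\langle\mathfrak m_k(\alpha_0,\dots,\alpha_{k-1}),\alpha_k\rangle+\delta_{1k}\,d\langle\alpha_1,\alpha_0\rangle$.
- (h) $\mathfrak m_k(\dots,1,\dots)=0$ for $k\ne0,2$.
- (i) $\langle\mathfrak m_0,1\rangle=0$.
- (j) $\mathfrak m_2(1,\alpha)=\alpha=(-1)^{|\alpha|}\mathfrak m_2(\alpha,1)$.

The scalar ring in [KS1] is $H^0(L;\mathcal R)\otimes S$, which equals $R$ when $L$ is non-orientable. When $L$ is orientable it also contains $x$, and no unital structure can satisfy (a) for $c=x$. Indeed, (a) and (j) would give $\mathfrak m_2(x,x)=-x^2$ from the first slot and $+x^2$ from the second. In that case the statement in [KS1] must be read with scalars in $R$. The space $C$ is unchanged.

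### 1.3 Previous work and what is new

For oriented relatively spin $L$, the construction is due to Fukaya–Oh–Ohta–Ono [FOOO], with cyclic de Rham versions by Fukaya [F1] and Solomon–Tukachinsky [ST1]. Solomon [So] oriented Cauchy–Riemann operators using Pin structures, and Chen–Zinger [CZ] studied these orientations systematically. The ring $\mathcal R$, and the insight that its non-commutativity compensates for boundary monodromy, are due to Kedar and Solomon.

Theirs is the only proof of the theorem that we know. The paper [KS2] develops orientor calculus and establishes boundary, cyclic, forgetful and base-change identities for orientors on $\mathcal M$. The paper [KS1] develops pushforward along orientors and checks that the resulting signs cancel.

Our contribution is the proof, which uses no result of [KS1] or [KS2] and no previous orientation theorem. It has three simplifications.

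1. **No gluing sign for Cauchy–Riemann operators is computed.** Orientations form a group under gluing, and we take the powers of one element (Lemma 1). This treats $Pin^+$ and $Pin^-$ together.
2. **One even element carries the non-orientability.** This element $\Theta$ satisfies $A\Theta=\Theta\,\sigma^\mu(A)$, which accounts for the monodromy in both (c) and (g).
3. **The boundary sign is the constant $-1$.** It is read off from a single interior marked point (Lemma 2).

Recording signs by graded lines, and relating Pin structures to determinant lines over loops of Lagrangian subspaces, are established techniques; see [Se, §11] and [Sh, Appendix B]. Formula (7) is modelled on the iterated integrals in [F2].

## 2. Sign rules and standard facts

**Orientation lines.** For a real vector space $V$ of dimension $m$, let $[V]$ be the $\mathbb F$-line spanned by words $v_1\cdots v_m$, where $(v_i)$ is a basis. A change of basis acts by the sign of its determinant. Each letter has degree $-1$. For an exact sequence $0\to V'\to V\to V''\to0$, concatenating words gives $[V]=[V'][V'']$.

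We represent the orientation with positive basis $(v_1,\dots,v_m)$ by the **reversed** word $v_m\cdots v_1$. Let $o_x\in[TL]$ be the word representing the orientation $x$.

Forms, elements of $S$ and orientation letters graded-commute with each other and with $x$. The only exception to the Koszul rule is that the odd element $x$ commutes with itself. Thus, if $A$ contains $x^i$ and $B$ contains $x^j$, then
$$AB=(-1)^{|A||B|+ij}BA.\tag{1}$$
For expressions $\eta$ free of $x$, define
$$\operatorname{tr}(\eta\,x^{2j-1})=\eta\,o_x\,x^{2j},\qquad \operatorname{tr}(\eta\,x^{2j})=0.$$
This map does not depend on the choice of $x$, is left $R$-linear, has degree $1-n$, and commutes with $d$. Since $ij$ is even when $i+j$ is odd, (1) gives
$$\operatorname{tr}(AB)=(-1)^{|A||B|}\operatorname{tr}(BA).\tag{2}$$

We use three standard tools, none of which involves a Pin structure or an orientation of $L$.

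**(F1) Fibre integration** [ST2, Theorem 1]. Let $f$ be a proper submersion of orbifolds with corners. In fibre coordinates $y_1,\dots,y_m$, the $[\ker df]$-valued form
$$\rho=dy_1\cdots dy_m\,\partial_m\cdots\partial_1=(dy_1\partial_1)\cdots(dy_m\partial_m)$$
is the coordinate density. Put $f_*(g\rho\,f^*\eta)=\big(\int g\,|dy|\big)\eta$, and let $f_*$ kill terms of lower fibre degree. Here $\eta$ may have local coefficients. In particular, $\int_{\rm odd}=\pi_*\operatorname{tr}$.

Since $\rho$ is central of degree zero, Fubini's theorem, base change, and the projection formula $f_*(f^*\xi\,\phi\,f^*\eta)=\xi\,(f_*\phi)\,\eta$ hold without signs. Stokes' theorem reads
$$f_*d\phi=df_*\phi+(f|_\partial)_*\phi^\partial,\qquad\text{where }\phi|_\partial=\mathbf n\,\phi^\partial\tag{3}$$
and $\mathbf n$ is the outward normal to the fibrewise boundary. The sign is checked on $y\le0$, where $d(g\,\partial_y)=g'\,dy\,\partial_y$ integrates to $g(0)$.

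**(F2) Determinant lines** [Z], [G, §2], [WW, §2]. A real Cauchy–Riemann operator $D$ on a bundle pair $(E,F)$ over the disk has an orientation line $[D]$, equal to $[\ker D]$ when $D$ is onto. These lines form local systems in families and are multiplicative in exact sequences. In particular, $[D]$ depends only on $(E,F)$.

Let $D^z$ be the restriction of $D$ to sections vanishing at a boundary point $z$. It has index $\mu(E,F)$, and $[D]=[D^z][F_z]$. Also, $F$ is orientable exactly when $\mu(E,F)$ is even.

Suppose two pairs are joined at a boundary node $p$. Linear gluing identifies the line of the glued operator with that of the operator on pairs of sections agreeing at $p$:
$$[D_1\#D_2]=[D_2^p][D_1^p][F_p].$$
This identification is continuous in families, compatible with direct sums, and independent of the order in which several nodes are glued. For trivial pairs it takes constant sections to constant sections.

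**(F3) Moduli spaces** [FOOO], [ST1, §2]. Under (H), let $\mathcal M^\circ\subset\mathcal M$ be the locus of smooth domains. Its complement consists of the fibrewise boundary and strata of codimension at least two. The fibrewise boundary is the union of the faces
$$\mathcal M_1\times_L\mathcal M_2=\mathcal M_{k_1+1,l_1}(\beta_1)\;{}_{ev_i}\!\times_{ev_0}\mathcal M_{k_2+1,l_2}(\beta_2).$$
Here $k_1+k_2=k+1$, $1\le i\le k_1$, $\beta_1+\beta_2=\beta$, and the interior points are distributed in all ways.

Near a two-disk map with stable domain, $\mathcal M$ has the usual gluing chart. Its coordinates are the deformations of the domain, the kernel of the nodal operator, and $\Omega$. On orientation lines of kernels it induces linear gluing.

## 3. Orienting disks

We use the relative Pin structure only as follows. *For $u:(Y,Z)\to(X,L)$ with $Y$ contractible, it determines a Pin structure on $u^*TL\to Z$, up to isomorphism and naturally in $(Y,Z)$.*

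Indeed, a relative Pin structure consists of Pin lifts of the transition functions of $TL$ whose Čech coboundary is the restriction of a given $\{\pm1\}$-valued cocycle $w$ on $X$. Write $u^*w=\delta c$, with $c$ unique up to a coboundary, and multiply the lifts by $c$. In the alternative definition by a Pin structure on $TL\oplus W$, with $W$ an oriented bundle on $X$, one trivializes $u^*W$ instead.

For a smooth disk map $u$, let $D_u$ be a Cauchy–Riemann operator on $(u^*TX,u^*TL)$. When $u$ is holomorphic, take the linearized operator.

**Lemma 1.** *To each disk map $u$, boundary point $z$, and orientation $x$ of $T_{u(z)}L$, one can assign an orientation $\kappa(u,z,x)\in[D_u^z]$ with the following properties.*

1. *It is continuous in $(u,z,x)$ and invariant under automorphisms of the disk. For constant $u$ it is the canonical orientation $1$ of the invertible operator $D_u^z$.*
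2. $\kappa(u,z,-x)=(-1)^{\mu(u)}\kappa(u,z,x)$.
3. *Let $u$ be glued from $u_1,u_2$ at a boundary node $p$. Let $z$ lie on the side of the neck from which the oriented boundary first runs around $u_1$. Then*
$$\kappa(u,z,x)=\kappa(u_2,p,x)\,\kappa(u_1,p,x).$$

*Proof.* **Step 1: a simply connected parameter space.** Fix an odd $r\ge\max(n,3)$, and let $G=U(r)/O(r)$ be the Lagrangian Grassmannian. Let $\mathcal Y_\mu$ be the space of smooth loops in $G$ based at $\mathbb R^r$ with Maslov index $\mu$. It is connected, since $\mu:\pi_1G\to\mathbb Z$ is an isomorphism.

The frame bundle of the tautological real bundle is $U(r)\to G$. Let $h:\mathcal Y_\mu\to O(r)$ be the holonomy of its invariant connection. For $\mu=0$, the map induced by $h$ on $\pi_1$ is the connecting homomorphism $\pi_2G\to\pi_1O(r)=\mathbb Z/2$. This is an isomorphism because $\pi_2U(r)=0$ and $\pi_1U(r)=\mathbb Z$. Since $h$ turns concatenation into multiplication, it is an isomorphism on $\pi_1$ for every $\mu$. Hence
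$$\mathcal P_\mu=\{(\ell,g):\ell\in\mathcal Y_\mu,\ g\in Pin(r)\text{ lifts }h(\ell)\}$$
is connected and simply connected. A lift $g$ is the same as an isomorphism class of Pin structures on the real bundle defined by $\ell$.

Each $\ell$ is a boundary condition for $\bar\partial$ on the trivial bundle $\mathbb C^r$ over the disk. Restrict this operator to sections vanishing at the base point. Its orientations form a double cover of $\mathcal P_\mu$, which therefore has exactly two continuous sections. Call this two-element set $O_\mu$.

**Step 2: a group.** Concatenating loops, after making them constant near the base point, and multiplying the lifts gives maps $*:\mathcal P_\mu\times\mathcal P_{\mu'}\to\mathcal P_{\mu+\mu'}$. Their domains are connected. So linear gluing defines a product $O_\mu\times O_{\mu'}\to O_{\mu+\mu'}$ by
$$(\kappa\cdot\kappa')(P*P')=\kappa'(P')\,\kappa(P).$$

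This product is associative by (F2). Up to deformation, both bracketings of $P*P'*P''$ come from the same chain of three disks, with nodes on either side of the base point of the middle disk. They differ only in the order of gluing.

Negating either factor negates the product, so multiplication by any element is a bijection of $O=\bigsqcup_\mu O_\mu$. Thus $O$ is a group. The element of $O_0$ that is canonical at the constant loop with $g=1$ is idempotent, so it is the identity. Choose $\kappa_1\in O_1$ and put
$$\kappa_\mu=\kappa_1^{\,\mu}\qquad(\mu\in\mathbb Z).$$

**Step 3: pulling back.** Given $(u,z,x)$, rotate $z$ to the base point and add the trivial pair $(\mathbb C^{r-n},\mathbb R^{r-n})$ to $(u^*TX,u^*TL)$. This does not change $[D_u^z]$, because the added operator is invertible on sections vanishing at $z$. Use a Hermitian metric on $TX$ with $J\,TL\perp TL$.

Choose a unitary trivialization $\Phi$ taking the real fibre at $z$, oriented by $x$, to $\mathbb R^r$ with its standard orientation. The boundary condition and its Pin structure give a point of $\mathcal P_\mu$. Let $\kappa(u,z,x)$ be the pullback of $\kappa_\mu$. The space of choices of $\Phi$ is homotopy equivalent to the connected group $SO(r)$, so the result does not depend on $\Phi$.

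Property 1 follows, since the automorphisms of the disk fixing $z$ also form a connected group.

For property 3, deform $u$ to the composite of the pinch map with $u_1\vee u_2$, and use trivializations agreeing at $p$. The wedge of two disks is contractible, so the Pin structure for $u$ is the concatenation of those for $u_1$ and $u_2$. Now use $\kappa_{\mu_1}\cdot\kappa_{\mu_2}=\kappa_{\mu_1+\mu_2}$.

For property 2, the trivialization $-\Phi$ is admissible for $-x$, since $r$ is odd. It gives the same loop $\ell$. It also gives the same $g$, because $-1\in O(r)$ lifts to the element $e_1\cdots e_r\in Pin(r)$, which is central for odd $r$. The two pullbacks therefore differ by the action of $-1$ on the kernel and cokernel of $D_u^z$. This action has sign $(-1)^{\operatorname{ind}D_u^z}=(-1)^\mu$. ∎

Continuity gives the **sliding rule**: the orientation $\kappa(u,z,x)\,o_x\in[D_u]$ does not change when $(z,x)$ moves continuously along the boundary.

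## 4. The operations and their boundary

At a point of $\mathcal M^\circ$, identify the domain with the upper half-plane $\mathbb H$ so that $z_0=\infty$ and $z_1<\dots<z_k$. Put $\tau_j=\partial/\partial z_j$ and $V=\ker d\,ev_0$. By (H), the operator $D_u^{z_0}$ is onto. Let $K$ be its kernel. There is an exact sequence
$$0\to\mathfrak g\to K\oplus\mathbb R^k\oplus\mathbb C^l\to V\to0,$$
where $\mathfrak g$ is the Lie algebra of real translations and dilations.

Give $\mathbb C$ its usual orientation, and orient $\mathfrak g$ by the action map $\mathfrak g\cong T_w\mathbb H=\mathbb C$ at any $w$. These orientations are even words. Cancelling them gives, up to an even shift of degree,
$$[V]=[K][\mathbb R^k].\tag{4}$$

Define
$$\Theta=\kappa(u,z_0,x)\,x^{\mu(\beta)}.\tag{5}$$
It has degree zero, and by Lemma 1(2) it does not depend on $x$. By (1),
$$A\,\Theta=\Theta\,\sigma^{\mu(\beta)}(A).\tag{6}$$
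Note that $\sigma^{\mu(\beta)}$ is exactly the monodromy of $\mathcal R$ around the boundary of the disk.

For $\alpha_j\in C$, let $a_j$ be $ev_j^*\alpha_j$ with its $\mathcal R$-coefficient transported forward along the boundary from $z_j$ to $z_0$. Put
$$b_j=\tau_ja_j,\qquad \Gamma=evi_1^*\gamma\cdots evi_l^*\gamma .$$
The parity of $b_j$ is $\|\alpha_j\|$. Define
$$\boxed{\ \mathfrak q_k(\alpha_1,\dots,\alpha_k)=\sum_{\beta,l}\frac{T^\beta}{l!}\,ev_{0*}\big(\Gamma\,\Theta\,b_1\cdots b_k\big),\qquad \mathfrak m_k=\delta_{1k}\,d-\mathfrak q_k.\ }\tag{7}$$

The integrand is a smooth form on all of $\mathcal M$ with values in $[V]\otimes ev_0^*\mathcal R$. To see this, note that $\Theta\tau_1\cdots\tau_k$ is a flat section of this local system over $\mathcal M^\circ$. By (F3), $\mathcal M^\circ$ is connected and dense in suitable small charts, so the section extends uniquely. Boundary transport is defined for nodal disks as well. Since $V$ has rank $\mu+k+2l-2$, the operation $\mathfrak m_k$ has degree $2-k$.

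Consider a face $\mathcal M_1\times_L\mathcal M_2$. Let $\tau_*$ be the vector moving the node forward along the first disk. Let $\Theta_1,\Theta_2$ be the elements (5) of the two disks. Transport the $\mathcal R$-coefficient of $\Theta_2$ forward along the first disk from the node to $z_0$.

**Lemma 2.** *Under $[V]=[\mathbb R\mathbf n][V_1][V_2]$ and the identifications (4),*
$$\Theta\,\tau_1\cdots\tau_k=-\,\mathbf n\,\tau_*\,\Theta_1\Theta_2\,\tau_1\cdots\tau_k .$$

*Proof.* Both sides are flat, so we may work at a map with exactly two components. Adding an interior marked point multiplies the local chart by an open subset of $\mathbb C$. By the definition of (4), this does not affect the claim. We may therefore assume that $w_1$ lies on the first disk and $w_2$ on the second. Put each at $\sqrt{-1}$ in its own half-plane, which cancels the corresponding copy of $\mathfrak g$.

Let $s\in\mathbb R$ be the position of the node $p$ on the first disk. Gluing with parameter $\epsilon>0$ sends a marked point $\zeta$ of the second disk to $s+\epsilon\zeta$. In particular $w_2=s+\sqrt{-1}\,\epsilon$, and the orientation word of the $w_2$-plane is
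$$\partial_\epsilon\partial_s=-\mathbf n\,\tau_* .$$
For fixed $(s,\epsilon)$, the other marked points undergo orientation-preserving affine maps. It remains to show that $\Theta=\Theta_1\Theta_2$ under linear gluing.

Slide $(z_0,x)$ backward until it reaches the neck, apply Lemma 1(3), and slide forward again along the first disk. This gives
$$\kappa(u,z_0,x)\,o_x=\kappa(u_2,p,x)\,\kappa(u_1,p,x)\,o_x=\kappa(u_2,p,x)\,\kappa(u_1,z_0,x)\,o_x .$$
Hence $\Theta=\kappa(u_2,p,x)\,\Theta_1\,x^{\mu(\beta_2)}$. The even element $\Theta_1$ commutes with orientation words, so this equals $\Theta_1\Theta_2$. ∎

## 5. Proof of the theorem

### Constant disks

For $\beta=0$, the integrand in (7) is a pullback from $L$ times a flat section. It contributes only when the fibre dimension $k+2l-2$ is zero, and then $ev_0$ is a diffeomorphism.

If $(k,l)=(0,1)$, the map $\mathfrak g\to\mathbb C$ preserves orientation. If $(k,l)=(2,0)$, the positive basis (translation, dilation) of $\mathfrak g$ maps to the positive basis $(1,1),(z_1,z_2)$ of $\mathbb R^2$. So $\tau_2\tau_1=1$ in $[V]$, and $-\tau_1\alpha_1\tau_2\alpha_2=(-1)^{|\alpha_1|}\alpha_1\alpha_2$.

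Writing $\mathfrak m_k=\sum_\beta T^\beta\mathfrak m_k^\beta$, we obtain
$$\mathfrak m^0_0=-\gamma|_L,\quad \mathfrak m_1^0=d,\quad \mathfrak m_2^0(\alpha_1,\alpha_2)=(-1)^{|\alpha_1|}\alpha_1\alpha_2,\quad \mathfrak m_k^0=0\ \ (k\ge3).\tag{8}$$

### Properties (a), (b), (d), (e), (f)

By (1), an element $c\in R$ graded-commutes with everything. To move it from $a_i$ to the front of (7), we pass $b_1,\dots,b_{i-1}$ and $\tau_i$. This and the Leibniz rule give (a).

Property (b) follows in the same way from the left linearity of $\pi_*\operatorname{tr}$, and (f) follows from (2). Properties (d) and (e) hold because pullback, multiplication and integration do not decrease $\nu$, nonconstant disks have positive energy, and $\nu(\gamma)>0$.

### The $A_\infty$ relations (c)

Apply (3) to $\phi=\Gamma\Theta b_1\cdots b_k$, and sum with weights $T^\beta/l!$. The factor $\Gamma\Theta$ is closed and even, and $db_i=-\tau_i\,da_i$. So the left side of (3) gives $-\mathfrak q\circ d$. The first term on the right gives $d\circ\mathfrak q$.

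Consider a face whose second disk carries $z_i,\dots,z_j$. For an input on the first disk, now let $b_m$ be defined by transport along the first disk only. In $\phi$, the inputs $1,\dots,i-1$ also travel around the second disk, so they acquire the monodromy $\sigma^{\mu(\beta_2)}$. The other inputs are unaffected. Lemma 2 and (6) give
$$\begin{aligned}
\phi^\partial&=-\tau_*\,\Gamma_1\Theta_1\,\Gamma_2\Theta_2\;\sigma^{\mu(\beta_2)}(b_1\cdots b_{i-1})\,b_i\cdots b_k\\
&=-(-1)^{\varepsilon_i}\,\Gamma_1\Theta_1\,b_1\cdots b_{i-1}\;\tau_*\big(\Gamma_2\Theta_2\,b_i\cdots b_j\big)\;b_{j+1}\cdots b_k .
\end{aligned}$$

The bracket is the integrand (7) of the second disk, transported from the node to $z_0$. Push forward first to $\mathcal M_1$, using base change and the projection formula, and then to $L$. There are $\binom l{l_1}$ ways to distribute the interior points, and $\frac1{l!}\binom l{l_1}=\frac1{l_1!\,l_2!}$. The faces therefore contribute $-\mathfrak q\circ\mathfrak q$.

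Thus $-\mathfrak q\circ d=d\circ\mathfrak q-\mathfrak q\circ\mathfrak q$. Since $d^2=0$, this says that $(d-\mathfrak q)\circ(d-\mathfrak q)=0$.

### Cyclic symmetry (g)

The fibres of $\pi$ are closed, so $d$ commutes with $\pi_*\operatorname{tr}$. The Leibniz rule and (f) give
$$d\langle\xi,\eta\rangle=\langle d\xi,\eta\rangle+(-1)^{\|\xi\|}\langle\xi,d\eta\rangle=\langle d\xi,\eta\rangle-(-1)^{\|\xi\|\|\eta\|}\langle d\eta,\xi\rangle .$$
This is (g) for the term $d$. It remains to treat $\mathfrak q_k$ for $k\ge1$.

Let $\mathcal T$ be the tangent bundle along the fibres of $\mathcal M\to\Omega$, so that $[\mathcal T]=[V][TL]$. Put $a_0=ev_0^*\alpha_0$. By (F1), each term of $\langle\mathfrak q_k(\alpha_1,\dots,\alpha_k),\alpha_0\rangle$ is $T^\beta/l!$ times the pushforward to $\Omega$ of
$$\psi=(-1)^{|\alpha_0|}\operatorname{tr}(\Gamma\Theta\,b_1\cdots b_k\,a_0).\tag{9}$$

We first describe $[\mathcal T]$ without singling out $z_0$. On $\mathcal M^\circ$ there is an exact sequence
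$$0\to\mathfrak a\to\ker D_u\oplus\mathbb R^{k+1}\oplus\mathbb C^l\to\mathcal T\to0,$$
where $\mathfrak a$ is the Lie algebra of all automorphisms of the disk. Let $\tau_0$ be the vector moving $z_0$ forward, and orient $\mathfrak a$ by $0\to\mathfrak g\to\mathfrak a\to\mathbb R\tau_0\to0$. Since the boundary circle is connected, this orientation does not depend on $z_0$.

Right multiplication by this orientation gives an isomorphism
$$[\mathcal T]\to[D_u][\mathbb R^{k+1}]$$
that is the same whichever marked point is the output. In terms of (4), it is right multiplication by $\tau_0$. Put $b_0=\tau_0a_0$. Since $\operatorname{tr}$ has degree $1-n$, the isomorphism sends $\psi$ to
$$(-1)^{n-1}\operatorname{tr}(\Gamma\Theta\,b_1\cdots b_k\,b_0).$$

Now compute $\langle\mathfrak q_k(\alpha_0,\dots,\alpha_{k-1}),\alpha_k\rangle$ on the same moduli space, with $z_k$ as the output. The same isomorphism sends its integrand to $(-1)^{n-1}\operatorname{tr}(\Gamma\Theta'\,b_0'b_1'\cdots b_k')$, where primes indicate that the base point is $z_k$.

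Slide the base point forward from $z_k$ to $z_0$. By the sliding rule, the trace does not change. The elements $\Theta',b_1',\dots,b_k'$ become $\Theta,b_1,\dots,b_k$. The coefficient of $b_0'$ completes a full turn, so $b_0'$ becomes $\sigma^\mu(b_0)$. By (6) and (2),
$$\begin{aligned}
\operatorname{tr}(\Gamma\Theta'\,b_0'\cdots b_k')&=\operatorname{tr}(\Gamma\Theta\,\sigma^\mu(b_0)\,b_1\cdots b_k)\\
&=\operatorname{tr}(b_0\,\Gamma\Theta\,b_1\cdots b_k)\\
&=(-1)^{\|\alpha_0\|\varepsilon_{k+1}}\operatorname{tr}(\Gamma\Theta\,b_1\cdots b_k\,b_0).
\end{aligned}$$
This proves (g).

### The unit (h), (i), (j)

Suppose $\beta\ne0$ and $\alpha_i=1$. On $\mathcal M^\circ$ the map $u$ is nonconstant, so $\tau_i$ is a nonzero vector in $V$. It is killed by the differentials of all evaluation maps other than $ev_i$, so it annihilates the integrand of (7) under contraction. That integrand therefore has no component of top fibre degree, and its pushforward is zero.

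The same argument, applied to (9) with $\alpha_0=1$ and $\tau_0\in\mathcal T$, gives $\langle\mathfrak m_0^\beta,1\rangle=0$.

Only the terms (8) remain. They satisfy (h) and (j), and they satisfy (i) because $\operatorname{tr}(\gamma|_L)=0$. This completes the proof. ∎

## 6. Complements

The other two theorems in the introduction of [KS1] follow quickly.

**Gromov–Witten axioms** [KS1, Theorem 3]. The energy zero axiom is (8) modulo positive valuation. Suppose that $\partial_{t_0}\gamma=1$, and that $\partial_{t_1}\gamma=\gamma_1$ is a $2$-form vanishing on $L$ whose periods descend to $\Pi$. Then
$$\partial_{t_0}\mathfrak m_k=-\delta_{0k}\cdot1,\qquad \partial_{t_1}\mathfrak m_k^\beta=\Big(\int_\beta\gamma_1\Big)\mathfrak m_k^\beta .$$

For $\beta=0$ this follows from (8). For $\beta\ne0$, differentiating (7) inserts $\partial_t\gamma$ at one extra interior point. The forgetful map $\mathcal M^\circ_{k+1,l+1}(\beta)\to\mathcal M^\circ_{k+1,l}(\beta)$ has as fibre the open disk minus $l$ points. By (4), the rest of the integrand is a pullback times the complex orientation of this fibre. The nodal loci have measure zero. Testing against compactly supported forms on $L$ and applying Fubini's theorem therefore produces the factor $\int u^*\partial_t\gamma$, which is $0$ or $\int_\beta\gamma_1$ respectively.

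**Pseudoisotopies** [KS1, Theorem 2]. Let $\gamma'-\gamma=d\eta$, where we may take $\nu(\eta)>0$. Join $J$ to $J'$ by a path $J_s$ for which, as in [KS1], the family over $\Omega\times[0,1]$ satisfies (H). Apply the theorem to this family and to $\tilde\gamma=\gamma+d(s\eta)$. The element $\Theta$ is defined disk by disk, and fibre integration commutes with base change. So the resulting cyclic unital structure restricts at $s=0,1$ to those of $(J,\gamma)$ and $(J',\gamma')$. This is the required pseudoisotopy.

**Comparison of conventions.** Moving the letters $\tau_j$ to the left in (7) gives, apart from the term $d$,
$$\mathfrak m_k^\beta(\alpha_1,\dots,\alpha_k)=(-1)^{1+\sum_j(k-j)(|\alpha_j|+1)}\sum_l\frac1{l!}\,ev_{0*}\,Q\big(\Gamma\wedge ev_1^*\alpha_1\wedge\dots\wedge ev_k^*\alpha_k\big).$$
Here $Q(r_1\otimes\dots\otimes r_k)=\tau_k\cdots\tau_1\,\Theta\,r_1\cdots r_k$, with each $r_j$ transported to $z_0$. This is the formula of [KS1, §1.3], with an explicit orientor $Q$.

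Any construction of $Q$ requires a convention for orienting Pin boundary problems. A continuous convention compatible with adding trivial summands is a choice of one element in each $O_\mu$, so it differs from ours by a sign depending only on $\mu$. Kedar and Solomon fix a convention, compute its failure to be multiplicative, and correct it by a scalar depending on $\mu$. Two multiplicative normalizations differ by a character $\mu\mapsto c^\mu$ with $c\in\mathbb F^\times$. Our proof applies unchanged to $c^\mu\Theta$ for every $c$, so it covers all of them. We have not determined which values of $c$ give the two normalizations used in [KS1].
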